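\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\ord}{\mathrm{Ord}}
\newcommand{\pw}{\mathcal{P}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\res}{\mathord{\restriction}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\Add}{Add}

\title[A Laver theorem for strong compactness]{A Laver theorem for strong compactness and the continuum function}
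\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which forcing constructions at a supercompact cardinal can be carried out at a cardinal that is only strongly compact. We isolate a class of $\kappa^+$-c.c.\ partial orderings, closed under iteration, and show that every strongly compact cardinal $\kappa$ can be made indestructible under all members of the class lying in the $\kappa$-Chang model. Consequently, $\mathfrak b_\kappa$, $\mathfrak d_\kappa$ and $2^\kappa$ can be controlled independently, with no hypothesis beyond strong compactness. For partial orderings of size $2^\kappa$, we determine exactly when the restriction to the Chang model can be dropped. We then characterise the Easton functions that closure point forcing can realise at all supercompact cardinals and all measurable limits of supercompact cardinals while preserving every one of them. This answers a question of Apter, Dimopoulos and Usuba.
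\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Laver \cite{laver} showed that a supercompact cardinal $\kappa$ can be made indestructible under $\kappa$-directed closed forcing. His theorem is the usual starting point for consistency results about the combinatorics of a large cardinal; see, for instance, \cite{bffm}. For strong compactness, much less can be hoped for. Apter and Hamkins \cite{apter-hamkins} proved that if full indestructibility is obtained by a preparation of the usual kind, then $\kappa$ was supercompact to begin with. The problem is to find out how much of Laver's theorem survives.

The earlier positive results concern particular partial orderings. Hamkins \cite{hamkins-lottery} made an arbitrary strongly compact $\kappa$ indestructible under $\Add(\kappa,1)$ and under certain other ways of adding one subset of $\kappa$. Usuba \cite[Theorem 3.1]{adu} obtained indestructibility under $\Add(\kappa,\theta)$ for all $\theta$, and so violated GCH at $\kappa$ from the optimal hypothesis. Both arguments use the fact that the generic object itself supplies the master condition. This is no longer so when conditions carry side information, as in Hechler forcing, or when they contain names, as in an iteration.

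We prove a general theorem covering such partial orderings. We call a partial ordering \emph{stemmed} if its conditions have small stems, directed sets have lower bounds with the expected stem, and conditions whose stems agree have a common extension (Definition \ref{defn:stemmed}). The class includes Cohen forcing, Hechler forcing and almost disjoint coding at $\kappa$, and is closed under iterations with supports of size less than $\kappa$. Our main results on a single cardinal are as follows.
\begin{itemize}
\item Every strongly compact $\kappa$ can be made indestructible under all stemmed partial orderings in the Chang model $L({}^\kappa\ord)$ (Theorem \ref{thm:main}).
\item In particular, $\kappa$ can be kept strongly compact while $\mathfrak b_\kappa\le\mathfrak d_\kappa\le 2^\kappa$ are given any regular values allowed by cardinal arithmetic (Corollary \ref{cor:triples}).
\item A closure point forcing can make $\kappa$ indestructible under \emph{all} stemmed partial orderings of size at most $2^\kappa$ if and only if every subset of $\pw(\kappa)$ belongs to the ultrapower by some measure on $\kappa$ (Theorem \ref{thm:sharp}).
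\end{itemize}

We then turn to many cardinals at once. Let $A$ be the class of cardinals that are either supercompact or measurable limits of supercompact cardinals. By Menas \cite{menas}, every member of $A$ is strongly compact, and there are models of GCH in which there are no others \cite{apter-shelah}. Apter \cite{apter} showed how to preserve $A$ while making its members suitably indestructible. Apter, Dimopoulos and Usuba \cite[Section 4]{adu} realised certain Easton functions on the measurable limits of supercompact cardinals. Their iterations do not in general preserve supercompact limits of supercompact cardinals, and they asked whether this can be remedied \cite[Question 5.4]{adu}. Theorem \ref{thm:global} gives a necessary and sufficient condition for an Easton function to be realisable on $A$, by closure point forcing, with all of $A$ and all supercompact cardinals preserved. Every $\Sigma_2$-definable Easton function satisfies the condition.

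Of the other questions in \cite{adu}, Woodin's was recently answered by You \cite{you}, who proved that GCH below a strongly compact cardinal implies GCH. We do not settle whether GCH can always be forced at a strongly compact cardinal \cite[Question 5.1]{adu}, nor the underlying problem of whether strong compactness and supercompactness are equiconsistent. Stemmed partial orderings preserve cardinals, so they cannot lower $2^\kappa$. They can, however, always force $\mathfrak d_\kappa=\kappa^+$.

Section \ref{sec:prelim} collects the facts we quote and introduces stemmed partial orderings. Section \ref{sec:local} deals with one strongly compact cardinal and Section \ref{sec:global} with the class $A$. Section \ref{sec:ques} lists some questions.

\section{Preliminaries}\label{sec:prelim}

We follow \cite{cummings} for forcing and \cite{kanamori} for large cardinals. Thus $q\le p$ means that $q$ is stronger, and \emph{$\kappa$-directed closed} refers to directed sets of size less than $\kappa$. A \emph{measure} on $\kappa$ is a non-principal $\kappa$-complete ultrafilter, and $j_U:V\to M_U$ is the ultrapower by $U$. The \emph{lottery sum} of a family of partial orderings is their disjoint union with a new top element. The bounding and dominating numbers of ${}^\kappa\kappa$ under eventual domination are $\mathfrak b_\kappa$ and $\mathfrak d_\kappa$.

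The Chang model $L({}^\kappa\ord)$ is the least inner model of ZF closed under $\kappa$-sequences \cite{chang}. We often use the following standard fact: if ${}^\kappa M\subseteq M$, $\p\in M$ is $\kappa^+$-c.c., and $G\subseteq \p$ is $V$-generic, then $M[G]$ is closed under $\kappa$-sequences in $V[G]$.

A partial ordering \emph{has a closure point at $\eta$} if it is of the form $\p_0*\dot\p_1$, where $\p_0$ is non-trivial of size at most $\eta$ and $\dot\p_1$ is forced to be $\eta^+$-directed closed.

\begin{thm}[Hamkins \cite{hamkins-approx}]\label{thm:hamkins}
Suppose $W$ is an extension of $V$ by a forcing with a closure point at $\eta<\kappa$. Let $j:W\to N$ be the ultrapower by a $\kappa$-complete ultrafilter of $W$, with $\crit(j)=\kappa$, and let $M=\bigcup_\alpha j(V_\alpha)$. Then $M=V\cap N$, and $j\res x\in V$ for all $x\in V$. Moreover, every cardinal above $\eta$ that is measurable or supercompact in $W$ has the same property in $V$.
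\end{thm}

In this situation $V$ is a definable class of $W$; see \cite{reitz}.

\begin{thm}[Laver \cite{laver}]\label{thm:laver}
If $\delta$ is supercompact and $\beta<\delta$, there is a $\beta$-directed closed partial ordering $\bbR\subseteq V_\delta$ forcing that $\delta$ is supercompact and remains so after any $\delta$-directed closed forcing.
\end{thm}

The next observation is essentially Claim 1 in Usuba's proof of \cite[Theorem 3.1]{adu}.

\begin{prop}[Usuba]\label{prop:pi}
Suppose $j:V\to M$ is an ultrapower embedding, or a finite iteration of internal ultrapowers, and $\theta$ is an ordinal. Then there is a function $\pi\in M$ with $\pi(j(\alpha))=\alpha$ for all $\alpha<\theta$.
\end{prop}

\begin{proof}
There are a set $Z$ and $z\in j(Z)$ such that every element of $M$ is $j(h)(z)$ for some function $h$ on $Z$. Choose $h_\alpha$ with $j(h_\alpha)(z)=\alpha$, put $h(x)=\langle h_\alpha(x)\mid\alpha<\theta\rangle$, and let $\pi=j(h)(z)$.
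\end{proof}

We come to our class of partial orderings. It is a many-coordinate relative of the $\kappa$-centred partial orderings with canonical lower bounds of \cite{bbfm}.

\begin{defn}\label{defn:stemmed}
Let $\kappa$ be inaccessible. A \emph{stemmed partial ordering at $\kappa$} is a pair $(\q,\sigma)$ such that, for some ordinal $\theta$, each \emph{stem} $\sigma(p)$, $p\in\q$, is a partial function from $\theta$ to $V_\kappa$ of size less than $\kappa$, and the following hold.
\begin{itemize}
\item[(S1)] Every non-empty directed $D\subseteq\q$ of size less than $\kappa$ has a lower bound $r$ such that $\dom\sigma(r)=\bigcup_{p\in D}\dom\sigma(p)$ and
$$\sigma(r)(\alpha)=\bigcup\{\sigma(p)(\alpha)\mid p\in D,\ \alpha\in\dom\sigma(p)\}.$$
\item[(S2)] If $E\subseteq\q$ has size less than $\kappa$ and $\bigcup_{p\in E}\sigma(p)$ is a function, then $E$ has a lower bound.
\end{itemize}
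\end{defn}

A stemmed partial ordering is $\kappa$-directed closed by (S1), and $\kappa^+$-c.c.\ by (S2) and the $\Delta$-system lemma. The simplest example is $\Add(\kappa,\theta)$, where $\sigma(p)(\alpha)$ is the part of $p$ at coordinate $\alpha$.

\begin{prop}\label{prop:iteration}
An iteration of stemmed partial orderings at $\kappa$, with supports of size less than $\kappa$, has a dense subset that is stemmed.
\end{prop}

\begin{proof}
Let $\dot\sigma_\alpha$ name the stem function of the $\alpha$th iterand. Let $\q^*$ consist of the conditions $p$ such that $p\res\alpha$ decides $\dot\sigma_\alpha(p(\alpha))$ for every $\alpha\in\dom p$. For $p\in\q^*$, let $\sigma(p)$ be the disjoint union of the decided values, with pairs of ordinals coded as ordinals.

Given a directed set $D$ of fewer than $\kappa$ conditions, define $r_D$ recursively, letting $r_D(\alpha)$ name the lower bound of $\{p(\alpha)\mid p\in D,\ \alpha\in\dom p\}$ given by (S1). By induction, $r_D\res\alpha\le p\res\alpha$ for all $p\in D$, so $r_D\res\alpha$ forces that this set is directed. In particular, the iteration is $\kappa$-directed closed.

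Starting from any $p_0$, we can therefore choose $p_{n+1}\le p_n$ so that $p_{n+1}\res\alpha$ decides $\dot\sigma_\alpha(p_n(\alpha))$ for all $\alpha\in\dom p_n$. Then $r_{\{p_n\mid n<\omega\}}\in\q^*$, so $\q^*$ is dense. If $D\subseteq\q^*$, then $r_D\in\q^*$ witnesses (S1). For (S2), build a lower bound coordinate by coordinate in the same way, using (S2) for the iterands, and extend it into $\q^*$.
\end{proof}

\section{Results for one strongly compact cardinal}\label{sec:local}

The following lemma contains the master condition argument used throughout the paper. The difficulty is that the target model sees only a cover of $j``\q$, and cannot tell which members of the cover come from the generic filter. We let it build one large stem $T$, and take a lower bound of all members of the cover that can be extended to agree with $T$. The use of $\pi$, and the recovery of the ultrafilter in the last paragraph, follow Usuba.

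\begin{lem}\label{lem:lift}
Let $W$ be a forcing extension of $V$ in which $\kappa$ is inaccessible and $(\q,\sigma)$ is stemmed at $\kappa$, with coordinates in $\theta$. Let $g\subseteq\q$ be $W$-generic, let $\lambda\ge\kappa$, and let $\chi$ be at least $\theta$, $|\q|^W$ and $(2^{\lambda^{<\kappa}})^{W[g]}$. Suppose that $j:V\to M$ is definable in $V$, $\crit(j)=\kappa$, and $M$ contains
\begin{itemize}
\item a set $s$ with $j``\chi\subseteq s\subseteq j(\chi)$ and $|s|^M<j(\kappa)$, and
\item a function $\pi$ with $\pi(j(\alpha))=\alpha$ for all $\alpha<\theta$.
\end{itemize}
Suppose also that in some forcing extension of $W[g]$, $j$ lifts to $j:W\to M^*$, and that there is a model $N$ of ZFC with $M\subseteq N\subseteq M^*\cap W[g]$ such that
\begin{enumerate}
\item $\q$, $\sigma$ and $g$ belong to $N$,
\item every $\kappa$-sequence of ordinals in $W[g]$ belongs to $N$, and
\item every subset of $s$ in $M^*$ belongs to $N$.
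\end{enumerate}
Then $\kappa$ is $\lambda$-strongly compact in $W[g]$.
\end{lem}

\begin{proof}
Fix an enumeration $\vec q=\langle q_\xi\mid\xi<\chi\rangle\in W$ of $\q$. For $\alpha<\theta$, let
$$c_\alpha=\bigcup\{\sigma(p)(\alpha)\mid p\in g,\ \alpha\in\dom\sigma(p)\}.$$
Each $c_\alpha$ is a subset of $V_\kappa^W$, so has size at most $\kappa$. By (1), the sequence of the $c_\alpha$ is in $N$. Hence so is the function
$$T=\{\langle\xi,c_{\pi(\xi)}\rangle\mid \xi\in s\cap\dom\pi,\ \pi(\xi)\in\theta\}.$$
Note that $T(j(\alpha))=c_\alpha$ for all $\alpha<\theta$.

\begin{claim}\label{claim:stem}
For every $p\in g$, there is $r\le j(p)$ in $j(\q)$ with $j(\sigma)(r)\subseteq T$.
\end{claim}

\begin{proof}
By closing off in $\omega$ steps in $W[g]$, find a directed set $g_0\subseteq g$ of size at most $\kappa$ with $p\in g_0$ such that for each $\alpha$ in $Y=\bigcup_{p'\in g_0}\dom\sigma(p')$,
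$$c_\alpha=\bigcup\{\sigma(p')(\alpha)\mid p'\in g_0,\ \alpha\in\dom\sigma(p')\}.$$
Write $g_0=\{q_{\xi_i}\mid i<\kappa\}$. By (2), $\langle j(\xi_i)\mid i<\kappa\rangle\in M^*$. Thus $j``g_0=\{j(\vec q)_{j(\xi_i)}\mid i<\kappa\}$ belongs to $M^*$, where it is a directed subset of $j(\q)$ of size less than $j(\kappa)$. Since $\crit(j)=\kappa$, for each $p'\in g_0$ we have
$$j(\sigma)(j(p'))=\{\langle j(\alpha),\sigma(p')(\alpha)\rangle\mid\alpha\in\dom\sigma(p')\}.$$
So (S1), applied in $M^*$, gives a lower bound $r$ of $j``g_0$ whose stem is $\{\langle j(\alpha),c_\alpha\rangle\mid\alpha\in Y\}$. This is a subset of $T$.
\end{proof}

Working in $M^*$, let $E$ be the set of $\xi\in s$ such that $j(\vec q)_\xi$ has an extension whose stem is a subset of $T$, and choose such an extension $r_\xi$ for each $\xi\in E$. There are fewer than $j(\kappa)$ of these conditions, and the union of their stems is a function. By (S2) they have a lower bound $q^*$. If $q_\xi\in g$, then $j(\xi)\in E$ by Claim \ref{claim:stem}, and so $q^*\le j(q_\xi)$.

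Force further to add a generic $K\subseteq j(\q)$ containing $q^*$, and lift $j$ to $j:W[g]\to M^*[K]$. Let $\vec X=\langle X_\xi\mid\xi<\chi\rangle\in W[g]$ enumerate $\pw(\pw_\kappa\lambda)^{W[g]}$, and put
$$B=\{\xi\in s\mid s\cap j(\lambda)\in j(\vec X)_\xi\}\in M^*[K].$$
As $j(\q)$ is $j(\kappa)$-directed closed in $M^*$, we have $B\in M^*$. By (3), $B\in N\subseteq W[g]$. Since $j\res\chi\in V$, the set
$$\{X_\xi\mid j(\xi)\in B\}=\{X\in\pw(\pw_\kappa\lambda)^{W[g]}\mid s\cap j(\lambda)\in j(X)\}$$
belongs to $W[g]$. It is a $\kappa$-complete fine ultrafilter on $\pw_\kappa\lambda$ there.
\end{proof}

\begin{thm}\label{thm:main}
Let $\kappa$ be strongly compact. There is a partial ordering $\bbL\subseteq V_\kappa$, with a closure point at $\omega$, such that for every $V$-generic $G\subseteq\bbL$, $\kappa$ is strongly compact in $V[G]$, and remains so after forcing with any stemmed $(\q,\sigma)\in V[G]$ satisfying either of the following.
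\begin{enumerate}
\item[(a)] $(\q,\sigma)$ belongs to the Chang model $L({}^\kappa\ord)$ of $V[G]$.
\item[(b)] For some ultrafilter $U\in V$ with $\crit(j_U)=\kappa$, $(\q,\sigma)$ has an $\bbL$-name in $M_U\cap V_{j_U(\kappa)}$.
\end{enumerate}
\end{thm}

\begin{proof}
We use a form of Hamkins' lottery preparation \cite{hamkins-lottery}. Let $\bbL=\Add(\omega,1)*\dot\bbF*\dot\p$. All our embeddings lift trivially through the Cohen real, and we suppress it from the notation.

Here $\bbF$ is fast function forcing. A condition is a partial function $p$ from $\kappa$ to $\kappa$ of size less than $\kappa$ such that each $\gamma\in\dom p$ is inaccessible, $p``\gamma\subseteq\gamma$, and $|p\res\gamma|<\gamma$. The ordering is reverse inclusion. Below $\{\langle\gamma,\beta\rangle\}$, where $\beta\ge\gamma$, $\bbF$ is the product of fast function forcing at $\gamma$ and a $\beta^+$-directed closed partial ordering. Let $f$ be the generic function.

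In $V[f]$, $\p$ is the Easton support iteration of length $\kappa$ which at each $\gamma\in\dom f$ forces with the lottery sum of all $\gamma$-directed closed partial orderings of rank less than $f(\gamma)$, and is trivial at other stages. Write $G=f*G_\p$. As in \cite{hamkins-lottery}, $\bbL$ may be regarded as a subset of $V_\kappa$, and $\kappa$ is inaccessible in $V[G]$.

We first check that (a) implies (b). Choose $U$ with $\crit(j_U)=\kappa$ and $j_U(\kappa)$ above the rank of $(\q,\sigma)$. Since $M_U[G]$ is closed under $\kappa$-sequences in $V[G]$, it contains $(\q,\sigma)$. Since $j_U(\kappa)$ is inaccessible in $M_U$ and $\bbL$ has size $\kappa$, there is a name as in (b). The trivial partial ordering satisfies (a), so it suffices to prove the assertion about (b).

Fix $U$ as in (b), a $V[G]$-generic $g\subseteq\q$, and $\lambda\ge\kappa$. Let $\theta$ and $\chi$ be as in Lemma \ref{lem:lift}, with $W=V[G]$. In $M_U$, let $h:M_U\to M$ be the ultrapower by a $j_U(\kappa)$-complete fine ultrafilter on $\pw_{j_U(\kappa)}(j_U(\chi))$, and let $s$ be the element represented by the identity. Put $j=h\circ j_U$. Then $\crit(j)=\kappa$, ${}^\kappa M\subseteq M$, $j``\chi\subseteq s\subseteq j(\chi)$, and $|s|^M<j(\kappa)$. Proposition \ref{prop:pi} supplies $\pi$. As $h$ is the identity on $M_U\cap V_{j_U(\kappa)}$, the name for $(\q,\sigma)$ is in $M$.

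Let $N=M[G][g]$. Clause (1) of Lemma \ref{lem:lift} holds, and so does clause (2), because $\bbL$ and $\q$ are $\kappa^+$-c.c.

Choose a cardinal $\beta<j(\kappa)$ of $M$ above $|s|^M$, the rank of $\q$, and the size in $M$ of $\bbL*\dot\q$. Below $\{\langle\kappa,\beta\rangle\}$ we have $j(\bbF)\cong\bbF\times\bbF_{tail}$, where $\bbF_{tail}$ is $\beta^+$-directed closed in $M$. Let $f_{tail}$ be $V[G][g]$-generic for $\bbF_{tail}$. Then $j$ lifts to $j:V[f]\to M[j(f)]$, where $j(f)=f\cup\{\langle\kappa,\beta\rangle\}\cup f_{tail}$. By Easton's lemma, $f_{tail}$ adds no $\beta$-sequences to $M[f]$, $M[G]$ or $N$.

The first $\kappa$ stages of $j(\p)$ form $\p$, and $\q$ is one of the entries in the lottery at stage $\kappa$. The next non-trivial stage lies above $\beta$. So below a condition opting for $\q$,
$$j(\p)\cong\p*\dot\q*\dot\p_{tail},$$
where $\dot\p_{tail}$ is forced to be $\beta^+$-directed closed. By the product lemma, $G_\p*g$ is $M[j(f)]$-generic. Let $H$ be $V[G][g][f_{tail}]$-generic for $\p_{tail}$. Conditions in $\p$ have bounded support, so $j$ lifts to
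$$j:V[G]\to M^*=M[j(f)][G_\p*g*H].$$
Neither $H$ nor $f_{tail}$ adds subsets of $s$, which gives clause (3). By Lemma \ref{lem:lift}, $\kappa$ is $\lambda$-strongly compact in $V[G][g]$. Since $\lambda$ was arbitrary, this proves Theorem \ref{thm:main}.
\end{proof}

As an application, we carry out the construction of Cummings and Shelah \cite{cummings-shelah} at an arbitrary strongly compact cardinal.

\begin{cor}\label{cor:triples}
Suppose $\kappa$ is strongly compact, $\kappa<\beta\le\delta\le\mu$, $\beta$ and $\delta$ are regular, and $\mu^\kappa=\mu$. Then there is a forcing extension, preserving all cardinals and cofinalities from $\kappa$ upwards, in which $\kappa$ is strongly compact, $\mathfrak b_\kappa=\beta$, $\mathfrak d_\kappa=\delta$, and $2^\kappa=\mu$.
\end{cor}

\begin{proof}
Work in the model $V[G]$ of Theorem \ref{thm:main}, where the assumptions on $\beta$, $\delta$ and $\mu$ still hold. Let $I$ be $\beta\times\delta$ with the product ordering, together with $\mu$ pairwise incomparable new elements placed below it. Then $I$ is well-founded and constructible, every subset of size less than $\beta$ has a strict upper bound, and some subset of size $\beta$ is unbounded. The cofinality of $I$ is $\delta$. Write $I_a=\{b\in I\mid b<a\}$.

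For downward closed $J\subseteq I$, define $\bbH(J)$ by recursion, as in \cite{cummings-shelah}. A condition is a function $p$ on a subset of $J$ of size less than $\kappa$, with $p(a)=\langle t^p_a,\dot f^p_a\rangle$. Here $t^p_a\in{}^{<\kappa}\kappa$, and $\dot f^p_a$ is a nice $\bbH(I_a)$-name for a member of ${}^\kappa\kappa$, given by $\kappa$ maximal antichains labelled with values. We put $q\le p$ if $\dom p\subseteq\dom q$ and, for all $a\in\dom p$, $t^p_a\subseteq t^q_a$ and $q\res I_a$ forces
$$\dot f^p_a\le\dot f^q_a\ \text{ pointwise,}\quad\text{and}\quad t^q_a(i)\ge\dot f^p_a(i)\ \text{ for } i\in\dom t^q_a\setminus\dom t^p_a.$$

Let $\sigma(p)(a)=t^p_a$, identifying $I$ with an ordinal by a constructible bijection. For both (S1) and (S2), take at each coordinate the union of the stems together with a name for the pointwise supremum of the functions. Induction along $I$ shows that this is a lower bound. So each $\bbH(J)$ is stemmed, and hence $\kappa^+$-c.c. It follows that a nice name is a $\kappa$-sequence of labelled conditions. The forcing statements above can be expressed in terms of compatibility with the members of the antichains. The recursion is therefore absolute to $L({}^\kappa\ord)$, and by Theorem \ref{thm:main}, $\bbH(I)$ preserves the strong compactness of $\kappa$.

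We recall from \cite{cummings-shelah} why the values are correct. Restriction to a downward closed set is a projection. The generic function $h_a$ at coordinate $a$ eventually dominates every function added by $\bbH(I_a)$, and by the chain condition every member of ${}^\kappa\kappa$ is added by some $\bbH(I_a)$. If $a\not\le b$, then any condition can be extended by first lengthening its stem at $b$, without changing coordinate $a$, and then lengthening its stem at $a$ with large values. So $h_b$ does not eventually dominate $h_a$. Thus $a\mapsto h_a$ embeds $I$ cofinally into ${}^\kappa\kappa$, which gives $\mathfrak b_\kappa=\beta$ and $\mathfrak d_\kappa=\delta$. Finally, the $h_a$ are distinct and $|\bbH(I)|=\mu=\mu^\kappa$, so $2^\kappa=\mu$.
\end{proof}

We now show that Theorem \ref{thm:main} is sharp for partial orderings of size $2^\kappa$. Clause (1) below is a version of the local capturing property studied in \cite{habic-honzik}.

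\begin{thm}\label{thm:sharp}
The following are equivalent for a strongly compact cardinal $\kappa$.
\begin{enumerate}
\item Every $X\subseteq\pw(\kappa)$ belongs to $M_U$ for some measure $U$ on $\kappa$.
\item Some forcing with a closure point below $\kappa$ makes the strong compactness of $\kappa$ indestructible under all stemmed partial orderings of size at most $2^\kappa$.
\item Some forcing with a closure point below $\kappa$ makes the measurability of $\kappa$ indestructible under all stemmed partial orderings of size at most $2^\kappa$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1), and force with $\bbL$. This does not change $\mu=2^\kappa$. If $(\q,\sigma)$ is stemmed of size at most $\mu$, we may assume that its conditions and coordinates are ordinals below $\mu$. It then has a name $\tau\in H_{\mu^+}$. Code the transitive closure of $\{\tau\}$ by a relation on $\pw(\kappa)$, and take $U$ such that this relation is in $M_U$. Then $\tau\in M_U$, where it has hereditary size at most $2^\kappa<j_U(\kappa)$. So clause (b) of Theorem \ref{thm:main} applies, and (2) follows. Clearly (2) implies (3).

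Assume that (3) is witnessed by the extension $W$, and fix $X\subseteq{}^\kappa2$ in $V$. In $W$, let $\q_X$ be almost disjoint coding of $X$. Conditions are pairs $\langle t,Y\rangle$, where $t\subseteq{}^{<\kappa}2$ and $Y\subseteq X$ have size less than $\kappa$. We put $\langle t',Y'\rangle\le\langle t,Y\rangle$ if $t\subseteq t'$, $Y\subseteq Y'$, and no member of $t'\setminus t$ is an initial segment of a member of $Y$. With the single stem $t$, this partial ordering is stemmed, coordinatewise unions serving as lower bounds. It has size at most $2^\kappa$. If $c$ is the union of the stems in the generic filter, then by density, for all $x\in({}^\kappa2)^V$,
\begin{equation}\label{eq:code}
x\in X\iff\{\alpha<\kappa\mid x\res\alpha\in c\}\text{ is bounded in }\kappa.
\end{equation}

Let $j:W[c]\to N$ be the ultrapower by a measure on $\kappa$. The forcing leading from $V$ to $W[c]$ still has a closure point below $\kappa$, so Theorem \ref{thm:hamkins} applies. With $M$ as in that theorem, $({}^\kappa2)^V=({}^\kappa2)^M\in N$. Also $c\in N$. By \eqref{eq:code}, $X\in N$, and hence $X\in V\cap N=M$.

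Let $U=\{Z\in\pw(V_\kappa)^V\mid\langle\kappa,X\rangle\in j(Z)\}$. Then $U\in V$, and $U$ is isomorphic to a measure on $\kappa$. Let $k:M_U\to M$ be the factor map. Its range contains $\kappa$ and $X$, so $k$ fixes $\kappa$ and every member of ${}^\kappa2$. Therefore $k^{-1}(X)=X$, and $X\in M_U$.
\end{proof}

\begin{rmrk}
Taking $X$ to be a measure on $\kappa$ shows that (1) fails when $\kappa$ is the least measurable cardinal, or the least measurable limit of supercompact cardinals. For such a strongly compact $\kappa$, every closure point preparation leaves a stemmed partial ordering that destroys measurability. So the hypotheses (a) and (b) cannot simply be omitted from Theorem \ref{thm:main}.
\end{rmrk}

\section{Results for more than one strongly compact cardinal}\label{sec:global}

Let $S$ be the class of supercompact cardinals, and let $A$ consist of the members of $S$ and the measurable limits of members of $S$. Write $\alpha^*$ for the least supercompact cardinal above $\alpha$, if there is one. An \emph{Easton function on $A$} is a definable non-decreasing function $F$ from $A$ to the cardinals such that $\mathrm{cf}(F(\kappa))>\kappa$ for all $\kappa\in A$.

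We need one standard fact. Suppose $\delta$ is supercompact and $\chi>\delta$ is a strong limit cardinal. There is a normal fine measure on $\pw_\delta\chi$ in whose ultrapower $M$ the cardinal $\delta$ is not $\chi$-supercompact (see \cite[\S22]{kanamori}). We call such a measure \emph{minimal}. In $M$, $\delta$ is $\lambda$-supercompact for all $\lambda<\chi$. It follows that $M$ has no supercompact cardinal in $(\delta,\chi]$, since otherwise $\delta$ would be supercompact in $M$.

\begin{thm}\label{thm:global}
Assume GCH, and let $F$ be an Easton function on $A$. The following are equivalent.
\begin{enumerate}
\item There is an extension, by a set or class forcing with a closure point at $\omega$, in which the classes $S$ and $A$ are unchanged and $2^\kappa=F(\kappa)$ for all $\kappa\in A$.
\item $F$ has the following two properties.
\begin{itemize}
\item[(F1)] $F(\kappa)<\kappa^*$ whenever $\kappa\in A$ and $\kappa^*$ exists.
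\item[(F2)] If $\delta$ is a supercompact limit of supercompact cardinals, then for arbitrarily large $\chi$ there is a normal fine measure on $\pw_\delta\chi$ whose ultrapower $j:V\to M$ satisfies $j(F)(\delta)=F(\delta)$, and such that $M$ has no supercompact cardinal in $(\delta,\chi]$.
\end{itemize}
\end{enumerate}
\end{thm}

\begin{proof}
Suppose first that $W$ is an extension as in (1). Then (F1) holds because $\kappa^*$ is inaccessible in $W$. For (F2), let $\chi>F(\delta)$ be a strong limit cardinal of $W$, and let $j:W\to N$ be the ultrapower by a minimal measure on $\pw_\delta\chi$. Let $M$ be as in Theorem \ref{thm:hamkins}. By elementarity, $M$ and $N$ have the same supercompact cardinals, so $M$ has none in $(\delta,\chi]$. Since $M=V\cap N$, $\delta$ is measurable in $M$, and so $\delta\in j(A)$. Hence
$$j(F)(\delta)=(2^\delta)^N=(2^\delta)^W=F(\delta).$$
Moreover $j``\chi\in V\cap N=M$, and the normal fine measure derived from $j\res V$ and $j``\chi$ is in $V$. The factor map from its ultrapower into $M$ is the identity on $\chi+1$, so this measure witnesses (F2).

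Now assume (2). Let $\bar S$ be the closure of $S\cup\{0\}$ in the ordinals. We define an Easton support iteration $\p$ whose non-trivial stages are the members of $\bar S$. At $\alpha\in\bar S$ we force with $\bbC_\alpha*\dot\bbS_\alpha$, defined as follows.
\begin{itemize}
\item $\bbC_0=\Add(\omega,1)$, $\bbC_\alpha=\Add(\alpha,F(\alpha))$ if $\alpha\in A$, and $\bbC_\alpha$ is trivial otherwise.
\item Let $\lambda_0=\omega_2$. For $\alpha>0$, let $\lambda_\alpha=F(\alpha)^+$ if $\alpha\in A$, let $\lambda_\alpha=\alpha$ if $\alpha$ is inaccessible and not in $A$, and let $\lambda_\alpha=\alpha^+$ if $\alpha$ is singular.
\item If $\alpha^*$ does not exist, $\bbS_\alpha$ is trivial. Otherwise, $\bbS_\alpha$ is the lottery sum of all $\lambda_\alpha$-directed closed $\bbR\subseteq V_{\alpha^*}$ which force that $\alpha^*$ is supercompact and indestructible under $\alpha^*$-directed closed forcing.
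\end{itemize}
Here $A$, $F$ and $\alpha^*$ are computed in $V$, and the partial orderings in the extension obtained so far.

By induction, $\p_\alpha$ has rank less than $\alpha+\omega$, and $\p_\alpha\subseteq V_\alpha$ when $\alpha$ is an inaccessible limit of members of $S$. By (F1), $\p_\alpha*\dot\bbC_\alpha$ has size less than $\alpha^*$, so it preserves the supercompactness of $\alpha^*$. Theorem \ref{thm:laver} now shows that the lottery is non-empty. More precisely, it gives the following.
\begin{itemize}
\item[$(\dagger)$] If $\bbR_0\in V_{\alpha^*}$ is $\lambda_\alpha$-directed closed and $\beta<\alpha^*$, then some entry in the lottery at $\alpha$ is equivalent to $\bbR_0*\dot\bbR_1$, where $\dot\bbR_1$ is forced to be $\beta$-directed closed.
\end{itemize}
Thus the entry may begin with any small closed forcing and postpone the preparation of $\alpha^*$ for as long as we like. This freedom replaces the fixed gaps used in \cite{adu}, which are what destroy supercompact cardinals there.

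Let $G\subseteq\p$ be $V$-generic. By the usual analysis of Easton support iterations \cite{cummings}, $V[G]$ is a model of ZFC, and $\p$ has a closure point at $\omega$. For $\kappa\in A$, the forcing from stage $\kappa$ onwards is $\kappa$-directed closed in $V[G_\kappa]$, and the forcing after $\bbC_\kappa$ is $F(\kappa)^+$-directed closed.

Let $\kappa\in A$. If $\kappa$ is a limit of members of $S$, then $\p_\kappa$ is $\kappa$-c.c.\ of size $\kappa$. Otherwise $\kappa=\alpha^*$ for some $\alpha\in\bar S$, and $\p_\kappa$ is equivalent to a partial ordering of size $\kappa$ below any condition choosing an entry in the lottery at $\alpha$. In both cases $\kappa$ is inaccessible and $F(\kappa)^\kappa=F(\kappa)$ in $V[G_\kappa]$. So $\bbC_\kappa$ forces $2^\kappa=F(\kappa)$, and this remains true in $V[G]$.

By Theorem \ref{thm:hamkins}, no supercompact or measurable cardinals are created. It remains to prove three claims.

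\begin{claim}\label{claim:succ}
Every $\delta\in S$ that is not a limit of members of $S$ is supercompact in $V[G]$.
\end{claim}

\begin{proof}
We have $\delta=\alpha^*$ for some $\alpha\in\bar S$. So $\delta$ is indestructibly supercompact in $V[G_\delta]$, and the rest of the forcing is $\delta$-directed closed.
\end{proof}

\begin{claim}\label{claim:meas}
Every measurable limit $\kappa$ of members of $S$ is a measurable limit of supercompact cardinals in $V[G]$.
\end{claim}

\begin{proof}
By Claim \ref{claim:succ}, $\kappa$ is a limit of supercompact cardinals in $V[G]$. Let $g$ be the generic for $\bbC_\kappa$. The forcing after $g$ adds no subsets of $\kappa$, so it is enough to see that $\kappa$ is measurable in $V[G_\kappa][g]$. We apply Lemma \ref{lem:lift} with $W=V[G_\kappa]$, $\q=\bbC_\kappa$, $\lambda=\kappa$ and $\theta=\chi=F(\kappa)$.

Let $D$ be a normal measure on $\kappa$ such that $\kappa$ is not measurable in $M_D$. Let $\delta<j_D(\kappa)$ be the least supercompact cardinal of $M_D$ above $\kappa$. In $M_D$, let $i:M_D\to M$ be the ultrapower by a normal fine measure on $\pw_\delta\chi'$, where $\chi'=j_D(\chi)$. Put $j=i\circ j_D$ and $s=i``\chi'$. Then ${}^\kappa M\subseteq M$, $j``\chi\subseteq s\in M$, and
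$$|s|^M=\chi'<i(\delta)<j(\kappa).$$
Proposition \ref{prop:pi} supplies $\pi$.

In $M$, $\kappa$ is an inaccessible, non-measurable limit of supercompact cardinals, and the next supercompact cardinal is $i(\delta)$. So $j(\p_\kappa)$ begins with $\p_\kappa$, and its stage $\kappa$ consists only of a lottery, with $\lambda_\kappa=\kappa$. The partial ordering $\bbC_\kappa$ belongs to $M[G_\kappa]$ and has rank less than $i(\delta)$. By $(\dagger)$ in $M$, below a suitable condition at stage $\kappa$,
$$j(\p_\kappa)\cong\p_\kappa*\dot\bbC_\kappa*\dot\p_{tail},$$
where $\dot\p_{tail}$ is forced in $M$ to be $(\chi')^+$-directed closed. Let $H\subseteq\p_{tail}$ be $V[G_\kappa][g]$-generic. Then $j$ lifts to $j:W\to M^*=M[G_\kappa][g][H]$, and the hypotheses of Lemma \ref{lem:lift} hold with $N=M[G_\kappa][g]$. So $\kappa$ is $\kappa$-strongly compact, and hence measurable, in $V[G_\kappa][g]$.
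\end{proof}

\begin{claim}\label{claim:limit}
Every supercompact limit $\delta$ of members of $S$ is supercompact in $V[G]$.
\end{claim}

\begin{proof}
Fix $\lambda\ge\delta$. Choose an ordinal $\gamma>\delta$ such that the stages from $\gamma$ onwards add no subsets of $\pw_\delta\lambda$. Write $\p_\gamma\cong\p_\delta*\dot\bbC_\delta*\dot\bbR_0$ and $G_\gamma=G_\delta*g*K$. Then $\bbR_0$ is $F(\delta)^+$-directed closed in $V[G_\delta][g]$. By (F2), take $j:V\to M$ for some $\chi$ above the size of the transitive closure of $\p_\gamma$ and above $(2^{\lambda^{<\delta}})^{V[G_\gamma]}$.

In $M$, $\delta$ is a measurable limit of supercompact cardinals, $j(F)(\delta)=F(\delta)$, and the next supercompact cardinal is above $\chi$. So stage $\delta$ of $j(\p_\delta)$ begins with $\bbC_\delta$. By $(\dagger)$ in $M$, we may opt in the following lottery for an entry beginning with $\bbR_0$. Below the corresponding condition,
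$$j(\p_\delta)\cong\p_\gamma*\dot\p_{tail},$$
where $\dot\p_{tail}$ is forced in $M$ to be $\chi^+$-directed closed.

We finish with Laver's argument. Let $H\subseteq\p_{tail}$ be $V[G_\gamma]$-generic, and lift $j$ to $j:V[G_\delta]\to M[G_\gamma][H]$. The set $j``(g*K)$ belongs to $M[G_\gamma][H]$. There it is a directed subset, of size at most $\chi$, of the $j(\delta)$-directed closed partial ordering $j(\bbC_\delta*\dot\bbR_0)$. Forcing below a lower bound, we lift $j$ to $V[G_\gamma]$.

Let $\vec X=\langle X_\xi\mid\xi<\chi\rangle$ enumerate $\pw(\pw_\delta\lambda)^{V[G_\gamma]}$. The set $\{\xi<\chi\mid j``\lambda\in j(\vec X)_{j(\xi)}\}$ belongs to the final target model, and so by closure to $M[G_\gamma]\subseteq V[G_\gamma]$. It indexes a normal fine measure on $\pw_\delta\lambda$ in $V[G_\gamma]$. By the choice of $\gamma$, $\delta$ is $\lambda$-supercompact in $V[G]$.
\end{proof}

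Claims \ref{claim:succ}--\ref{claim:limit} finish the proof of Theorem \ref{thm:global}.
\end{proof}

\begin{cor}\label{cor:global}
Assume GCH, and let $F$ be an Easton function on the regular cardinals whose graph is $\Sigma_2$-definable without parameters. Then there is a forcing extension with the same supercompact cardinals and the same measurable limits of supercompact cardinals as $V$, in which $2^\kappa=F(\kappa)$ for each of them. If every strongly compact cardinal of $V$ belongs to $A$, then all strongly compact cardinals are preserved.
\end{cor}

\begin{proof}
Property (F1) holds because supercompact cardinals are $\Sigma_2$-correct. For (F2), the $\Sigma_2$ statement giving the value of $F(\delta)$ is witnessed in some $V_\eta$. If $\chi>|V_\eta|$ is a strong limit cardinal and $j:V\to M$ is the ultrapower by a minimal measure on $\pw_\delta\chi$, then $V_\eta\in M$, and so $j(F)(\delta)=F(\delta)$. The last assertion follows from Menas' theorem that members of $A$ are strongly compact.
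\end{proof}

For example, over any model of GCH we can force $2^\kappa=\kappa^{++}$ at every member of $A$ while preserving $S$ and $A$. This removes both anti-large cardinal assumptions from \cite[Theorem 4.3]{adu}.

\begin{rmrk}
Some condition such as (F2) is unavoidable. If $\delta$ is a supercompact limit of supercompact cardinals, $F(\kappa)=\kappa^{++}$ for $\kappa\in A\cap\delta$, and $F(\delta)=\delta^{+++}$, then (F2) fails. So Theorems 4.1 and 4.2 of \cite{adu}, which allow such functions, cannot be extended verbatim by closure point forcing so as to preserve all supercompact cardinals.
\end{rmrk}

\section{Questions}\label{sec:ques}

Theorem \ref{thm:sharp} deals only with partial orderings of size at most $2^\kappa$. By Theorem \ref{thm:main}, indestructibility under all stemmed partial orderings can be arranged if every set belongs to $M_U\cap V_{j_U(\kappa)}$ for some ultrafilter $U$ with $\crit(j_U)=\kappa$.

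\begin{qst}
For which strongly compact cardinals can closure point forcing achieve indestructibility under stemmed partial orderings of every size? Is it enough that the cardinal also be strong?
\end{qst}

In Corollary \ref{cor:triples} we took $\mathfrak d_\kappa$ to be regular, so that the index ordering would lie in the Chang model.

\begin{qst}
At an arbitrary strongly compact $\kappa$, can one force $\kappa^+<\mathfrak b_\kappa$ together with $\mathfrak d_\kappa$ singular?
\end{qst}

Finally, our methods do not collapse cardinals above $\kappa$, and so do not reach the following consistency form of \cite[Question 5.1]{adu}.

\begin{qst}
Does the consistency of a strongly compact cardinal imply the consistency of a strongly compact cardinal $\kappa$ with $2^\kappa=\kappa^+$?
\end{qst}

\end{document}
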